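\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{The base size 2 problem for primitive groups is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A base for a finite permutation group is a set of points whose pointwise stabiliser is trivial. A long-running project aims to classify the primitive groups with a base of size 2, and it has been completed for the groups of diagonal type. We show that no comparable classification is possible for groups of affine, product or twisted wreath type. In each of these types, the base size 2 problem contains the regular orbit problem for every action of every finite group. It is NP-hard for groups given by generators in their product action. Moreover, for one-parameter families defined by a fixed list of generators, it is undecidable whether the large members have base size 2. The last two results hold even for soluble groups, in every characteristic, and each of the three has an analogue for every larger base size.
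\end{abstract}

\section{Introduction}
\label{intro}

Let $G$ be a permutation group on a finite set. A \textit{base} for $G$ is a set of points that is fixed pointwise only by the identity, and the \textit{base size} $b(G)$ is the least cardinality of a base. When $G$ is primitive of degree $n$, the order of magnitude of $b(G)$ is known: Duyan, Halasi and Mar\'oti \cite{dhm} completed the proof of Pyber's conjecture that $b(G)=O(\log|G|/\log n)$, and explicit constants are given in \cite{hlm}. Exact values are harder to come by. The central problem, which goes back to Saxl, is to classify the primitive groups with base size 2 (see \cite{bg}).

This problem has been attacked one O'Nan--Scott type at a time. Fawcett \cite{faw} proved that a group of diagonal type has base size 2 unless its top group is alternating or symmetric. She confined the base size of the remaining groups to two consecutive integers, and Huang \cite{hua} determined which of the two occurs. Much is known for almost simple groups (e.g.\ \cite{bgs,bow}), and for affine groups whose point stabiliser is close to being simple (e.g.\ \cite{fos,lee}). There are partial results for groups of product type \cite{bh} and of twisted wreath type \cite{faw2}. The problem has remained open for each of the affine, product and twisted wreath types, and in this paper we show that there is a fundamental obstruction in all three.

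Our groups are wreath products $L\wr P$ in product action, where $L$ is a fixed primitive group on a set $\Delta$ and $P$ is transitive. Write $\reg(L,b)$ for the number of regular orbits of $L$ on $\Delta^b$. We say that the pair $(L,b)$ is \textit{admissible} if $L$ is primitive but not regular and $\reg(L,b)\geq 2$. The last condition only removes a trivial case, for if $\reg(L,b)\leq 1$, then $b(L\wr P)>b$ whenever $P\neq 1$. The case of most interest is $b=2$, where it says that $L$ has at least two regular suborbits.

\begin{thm}
\label{universal}
Let $(L,b)$ be admissible, and let $A$ be any permutation group on a finite non-empty set $X$. Then there is a transitive group $B$ and an epimorphism $\pi:L\wr B\to A$ with the following property. For every subgroup $E$ of $A$, the group $\pi^{-1}(E)$ is primitive, and
$$b(\pi^{-1}(E))=\begin{cases} b & \text{if $E$ has a regular orbit on $X$,}\\ b+1&\text{otherwise.}\end{cases}$$
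\end{thm}

Nothing is assumed about $A$ or its action. For example, we may take $X$ to be the set of $j$-tuples of points of an arbitrary permutation group. Thus a list of the primitive groups with base size 2 would determine the base size of every finite permutation group.

The group $B$ in Theorem \ref{universal} is much larger than $A$, so this theorem alone does not exclude a quick test for base size 2. Our second result does, unless $\mathrm{P}=\mathrm{NP}$. Let $R_m$ denote the group $(\Z/m\Z)^2$ acting regularly on itself.

\begin{thm}
\label{np}
Let $(L,b)$ be admissible. There is a transitive group $B$ for which the following problem is NP-complete: given permutations generating a transitive subgroup $P$ of the imprimitive wreath product $B\wr R_m$, where $m$ is a power of $2$, decide whether the primitive group $L\wr P$ has base size at most $b$.
\end{thm}

Here $L$, $b$ and $B$ are all fixed. The groups $L\wr P$ used to prove hardness have base size $b$ or $b+1$, and those with a given $m$ have the same degree, socle, order and composition factors. So, as in \cite{faw}, the base size is known to be one of two consecutive integers, but now it is NP-hard to say which.

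The form of the input matters. If a group of degree $n$ is given by permutations of its $n$ points, then one can simply try every pair of points. The purpose of a classification is to read off the answer from the structure of the group, and the input in Theorem \ref{np} is such a structural description. For affine groups it amounts to a list of matrices.

We can also dispense with the assumption that $\mathrm{P}\neq\mathrm{NP}$. Even an asymptotic classification, which allows finitely many exceptions, should tell us what happens in a family of groups depending on a single integer parameter. Let $B$ be a transitive group, let $F$ be a set of functions $\{0,1,2\}^2\to B$, and let $\beta\in B$. For $m\geq 3$, regard each member of $F$ as an element of the base group $B^{R_m}$ of $B\wr R_m$ by giving it the value 1 outside $\{0,1,2\}^2$. Let $P_m(B,F,\beta)$ be the subgroup of $B\wr R_m$ generated by $R_m$, the set $F$ and the constant function with value $\beta$.

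\begin{thm}
\label{undecidable}
Let $(L,b)$ be admissible. From any Turing machine $M$ one can compute a triple $(B,F,\beta)$ such that, for every $m\geq 3$, the group $G_m:=L\wr P_m(B,F,\beta)$ is primitive and
$$b(G_m)=\begin{cases} b & \text{if $M$ halts on a blank tape in fewer than $m$ steps,}\\ b+1&\text{otherwise.}\end{cases}$$
In particular, no algorithm can decide from $(B,F,\beta)$ whether $b(G_m)=b$ for all sufficiently large $m$, or whether $b(G_m)=b$ for some $m$.
\end{thm}

The type of $L\wr P$ is determined by that of $L$, and suitable choices of $L$ give the following.

\begin{cor}
\label{types}
Let $p$ be a prime and $T$ a finite non-abelian simple group. Theorems \ref{np} and \ref{undecidable} hold with $b=2$ and with all of the groups $L\wr P$ lying in any one of the following classes:
\begin{itemize}
\item[(i)] soluble primitive groups whose degree is a power of $p$;
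\item[(ii)] groups of product type with soluble point stabilisers;
\item[(iii)] groups of product type whose socle is a power of $T$;
\item[(iv)] groups of twisted wreath type whose socle is a power of $T$.
\end{itemize}
In particular, it is NP-hard to decide whether a soluble irreducible subgroup of $\GL_d(p)$, given by generating matrices, has a regular orbit on $\F_p^d$.
\end{cor}

By contrast, a soluble primitive group always has base size at most 4 \cite{ser1}.

The closest earlier result is due to Blaha \cite{bla}, who proved that it is NP-complete to decide whether a permutation group has a base of a given size. His groups are abelian and have many orbits, and the size of the base is part of the input. Like Blaha, we encode constraints in the point stabilisers of an abelian group. We pass to primitive groups by the criterion of Bailey and Cameron \cite{bc}, which expresses $b(L\wr P)$ in terms of the distinguishing number of $P$. (The complexity of the distinguishing number of a graph is studied in \cite{rs}.) The difficulty is that $P$ must be transitive, so that all of its points look alike, whereas the constraints to be encoded have no symmetry. We overcome this in two steps. Lemma \ref{pairs} hides an arbitrary action among the pairs of points of a transitive one, and Lemma \ref{tests}(iii) hides an arbitrary word in a translation-invariant code.

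Some of the other ingredients are familiar. Groups defined by parity conditions appear in the graphs of Cai, F\"urer and Immerman \cite{cfi}. They also appear, as do wreath products with exactly as many colours as are needed, in the counterexamples of Rizzoli and Thomas \cite{rt} to the common neighbour conjecture of \cite{bg}. Our codes are ideals in a modular group algebra, of the kind considered by Berman \cite{ber}, and we describe a computation by local rules as in Cook's theorem \cite{cook}.

The paper is arranged as follows. Section \ref{prelim} fixes notation, recalls the criterion of Bailey and Cameron, and supplies admissible pairs. Theorem \ref{universal} is proved in Section \ref{wreath} as a consequence of Proposition \ref{linked}. The same proposition is used in Section \ref{algorithmic} to prove Theorems \ref{np} and \ref{undecidable} and Corollary \ref{types}. The three theorems do not depend on the classification of the finite simple groups.

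\section{Preliminaries}
\label{prelim}

All groups are finite and act on the right. We write $[r]$ for $\{1,\ldots,r\}$ and $G_x$ for the stabiliser of $x$ in $G$. An orbit is \textit{regular} if its points have trivial stabilisers. We use the division of the primitive groups into five types given in \cite[Theorem 4.1A]{dix}.

Let $L\leq\Sym(\Delta)$ and $P\leq \Sym(\Gamma)$. The wreath product $L\wr P=L^\Gamma\rtimes P$ has an imprimitive action on $\Delta\times\Gamma$ and a product action on $\Delta^\Gamma$. We use the product action when the left-hand factor is called $L$, and the imprimitive action otherwise, unless another action is specified. If $L$ is primitive but not regular and $P$ is transitive, then $L\wr P$ is primitive \cite[Lemma 2.7A]{dix}. For $|\Gamma|>1$, it is of affine or twisted wreath type when $L$ is, and of product type when $L$ is almost simple or of diagonal type.

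An \textit{$r$-colouring} of $\Gamma$ is a function $f:\Gamma\to[r]$, and $P$ acts on these by the rule $f^g(\gamma^g)=f(\gamma)$. The \textit{distinguishing number} $d(P)$ is the least $r$ for which some $r$-colouring has trivial stabiliser. The next result is \cite[Theorem 2.13]{bc}.

\begin{lemma}
\label{criterion}
The group $L\wr P$ has base size at most $b$ if and only if $d(P)\leq \reg(L,b)$.
\end{lemma}

Indeed, a $b$-tuple of points of $\Delta^\Gamma$ is the same thing as a function $\Gamma\to\Delta^b$. Its stabiliser is trivial precisely when every value lies in a regular $L$-orbit and the resulting colouring of $\Gamma$ by orbits has trivial stabiliser in $P$. We will use Lemma \ref{criterion} in the following form.

\begin{lemma}
\label{two values}
Let $(L,b)$ be admissible and let $r:=\reg(L,b)$. Suppose that $P$ is transitive and $r\leq d(P)\leq r+2$. Then $L\wr P$ is primitive, and its base size is $b$ if $d(P)=r$ and $b+1$ otherwise.
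\end{lemma}

\begin{proof}
A tuple with trivial stabiliser may be extended by any point, so $\reg(L,j+1)\geq|\Delta|\reg(L,j)$ for all $j$. Since $L$ is not regular, $|\Delta|\geq 3$. Hence $\reg(L,b-1)<r$ and $\reg(L,b+1)\geq r+2$, and we may apply Lemma \ref{criterion}.
\end{proof}

Admissible pairs are plentiful. Note that if $(L,2)$ is admissible, then so is $(L,b)$ for every $b\geq 2$.

\begin{lemma}
\label{examples}
Let $p$ be a prime and $T$ a non-abelian simple group. There is an admissible pair $(L,2)$ satisfying any one of the following:
\begin{itemize}
\item[(i)] $L$ is soluble, its degree is a power of $p$, and $\reg(L,2)\leq 3$;
\item[(ii)] $L$ is simple with soluble point stabilisers, and $\reg(L,2)=2$;
\item[(iii)] $L$ is of diagonal type with socle $T^5$;
\item[(iv)] $L$ is of twisted wreath type with socle $T^{|T|}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For odd $p$, extend the additive group of $\F_{p^2}$ by the group of non-zero squares. For $p=2$, extend the additive group of $\F_{16}$ by the multiplicative subgroup of order 5. In each case the point stabiliser generates the field, and so is irreducible. The numbers of regular suborbits are 2 and 3 respectively.

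(ii) Take $L_2(11)$ acting on the 55 cosets of a dihedral subgroup of order 12 \cite[Table 4]{bh}.

(iii) The diagonal type group $T^5\rtimes D_{10}$ has base size 2 by \cite[Theorem 1.1]{faw}. A regular orbit of this group on pairs splits into two regular orbits of its primitive subgroup $T^5\rtimes C_5$.

(iv) Let $K$ be $T\wr S_2$ in its diagonal action of degree $k:=|T|$. This action is primitive, a point stabiliser $T\times S_2$ maps onto $\Inn(T)$, and $\Inn(T)$ is not a quotient of $K$. By \cite[Lemma 4.7A]{dix}, the corresponding twisted wreath product $L=T^k\rtimes K$ is primitive of degree $n:=k^k$.

The stabiliser in $K$ of the point $1\in T$ consists of maps $y\mapsto y^t$ and $y\mapsto (y^{-1})^t$. An automorphism of a non-abelian group inverts at most three quarters of its elements. Hence a non-identity element of $K$ normalises at most $3k/4$ of the simple factors of $T^k$, and so it has at most $7k/8$ cycles on them. It therefore fixes at most $k^{7k/8}$ elements of $T^k$. Since $|K|=2k^2$ and $k\geq 60$, at least $n/2$ points lie in regular $K$-orbits, and $n/2\geq 2|K|$.
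\end{proof}

\section{Base sizes for wreath products}
\label{wreath}

For this section, fix an integer $r\geq 2$, a finite set $X$ with $|X|\geq 2$, and groups $A\leq S\leq\Sym(X)$ with $S$ transitive. We begin by recovering the action of $A$ on $X$ from the pairs of points of a transitive group.

Let $\Omega:=\Z/4\Z\times S\times S\times X$ and $Q:=(S^4\rtimes C_4)\times A$, where the four copies of $S$ are indexed by $\Z/4\Z$ and permuted cyclically by $C_4$. We let $(s_0,s_1,s_2,s_3;a)\in S^4\times A$ act on $\Omega$ by
\begin{equation}
\label{action}
(j,u,v,x)\mapsto (j,\ a^{-1}us_j,\ vs_{j+2},\ x^{s_{j-1}}),
\end{equation}
and we let a generator of $C_4$ add 1 to the first coordinate. This defines an action of $Q$. Let $\rho:Q\to A$ be the projection. The indices $j$, $j+2$ and $j-1$ are distinct, so $\ker\rho$ is transitive on $\Omega$.

Let $\Omega_0$ and $\Omega_1$ be the sets of points whose first coordinate is even and odd respectively. These form a block system for $Q$. A \textit{crossing pair} is a set consisting of one point from each block. It can be written uniquely as
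$$Z=\{(j,u,v,x),\ (j+1,u',v',x')\},$$
and we define $\lambda(Z):=(x')^{u^{-1}}\in X$. Clearly $\lambda$ is surjective.

\begin{lemma}
\label{pairs}
Let $Z$ be a crossing pair.
\begin{itemize}
\item[(i)] $\lambda(Z^q)=\lambda(Z)^{\rho(q)}$ for all $q\in Q$.
\item[(ii)] The setwise stabiliser $Q_Z$ fixes both points of $Z$, and $\rho$ maps it isomorphically onto $A_{\lambda(Z)}$.
\item[(iii)] Any four points with distinct first coordinates have trivial pointwise stabiliser in $Q$. In particular, $Q$ is faithful on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $C_4$ does not change $\lambda(Z)$. The element $(s_0,s_1,s_2,s_3;a)$ replaces $x'$ by $(x')^{s_j}$ and $u^{-1}$ by $s_j^{-1}u^{-1}a$, which proves (i).

No non-trivial translation of $\Z/4\Z$ preserves $\{j,j+1\}$, so $Q_Z$ lies in $S^4\times A$ and fixes both points of $Z$. By (\ref{action}), an element $(s_0,s_1,s_2,s_3;a)$ fixes the second and third coordinates of both points precisely when
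$$s_j=u^{-1}au,\qquad s_{j+1}=(u')^{-1}au',\qquad s_{j+2}=s_{j+3}=1.$$
Such an element is determined by $a$. It automatically satisfies $x^{s_{j-1}}=x$, and it satisfies $(x')^{s_j}=x'$ if and only if $a$ fixes $\lambda(Z)$. This proves (ii).

An element fixing four points as in (iii) lies in $S^4\times A$. The third coordinates show that every $s_j$ is trivial, and the second coordinates then show that $a=1$.
\end{proof}

Next we arrange for an $r$-colouring to be able to single out a crossing pair, but nothing more. Let $\Gamma:=\Omega\times[r]$, and call $\{\omega\}\times[r]$ the \textit{fibre} over $\omega$. Define
$$N:=\Bigl\{(n_\omega)\in S_r^{\,\Omega}:\ \prod_{\omega\in\Omega_0}\mathrm{sgn}(n_\omega)=\prod_{\omega\in\Omega_1}\mathrm{sgn}(n_\omega)=1\Bigr\}.$$
Then $Q$ normalises $N$, and we set $B:=N\rtimes Q\leq S_r\wr Q\leq\Sym(\Gamma)$. Let $\pi:B\to A$ be the epimorphism that is trivial on $N$ and agrees with $\rho$ on $Q$. Since $N$ is transitive on each fibre, $\ker\pi$ is transitive on $\Gamma$. Given a colouring of $\Gamma$, we say that $\omega\in\Omega$ is \textit{defective} if two points in its fibre have the same colour.

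\begin{lemma}
\label{colourings}
\begin{itemize}
\item[(i)] There are $r$-colourings $f_x$ of $\Gamma$, one for each $x\in X$, such that $\pi$ maps $B_{f_x}$ isomorphically onto $A_x$. If $f_x$ and $f_y$ lie in the same $B$-orbit, then $x$ and $y$ lie in the same $A$-orbit.
\item[(ii)] Let $f$ be an $r$-colouring of $\Gamma$ with $N_f=1$. Then $f$ uses all $r$ colours, and $A_x\leq\pi(B_f)$ for some $x\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose a crossing pair $Z$ with $\lambda(Z)=x$. Let $f_x(\omega,i):=i$, except that $f_x(\omega,2):=1$ for $\omega\in Z$. Then $Z$ is the set of defective points. The stabiliser of $f_x$ in $S_r^{\,\Omega}$ is generated by two transpositions, one over $\Omega_0$ and one over $\Omega_1$, so it meets $N$ trivially. Thus $B_{f_x}$ projects injectively into $Q_Z$. But $Q_Z$ fixes $f_x$, so $B_{f_x}=Q_Z$. Both claims now follow from Lemma \ref{pairs}.

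(ii) Let $e\in\{0,1\}$. If two points of $\Omega_e$ were defective, then $f$ would be fixed by a product of two transpositions over $\Omega_e$, and this is a non-trivial element of $N$. Hence some crossing pair $Z$ contains all of the defective points. Every other fibre is coloured bijectively, so $f$ uses all $r$ colours.

Let $q\in Q_Z$. Then $q$ fixes both points of $Z$, and so it preserves $\Omega_0$ and $\Omega_1$. The colourings $f^q$ and $f$ agree on the fibres over $Z$, and both are bijective on every other fibre. Therefore $f^{qn}=f$ for some $n=(n_\omega)\in S_r^{\,\Omega}$. We claim that $n$ can be chosen in $N$.

If $\Omega_e$ contains a defective point, then some transposition in its fibre fixes $f$. Multiplying $n$ by this transposition if necessary, we may assume that $\prod_{\omega\in\Omega_e}\mathrm{sgn}(n_\omega)=1$. If $\Omega_e$ contains no defective point, then each map $i\mapsto f(\omega,i)$ with $\omega\in\Omega_e$ is a permutation of $[r]$. The product of the signs of these permutations is unchanged when $f$ is replaced by $f^q$, since $q$ only rearranges them. Applying $n$ multiplies it by $\prod_{\omega\in\Omega_e}\mathrm{sgn}(n_\omega)$, which must therefore be 1. This proves the claim.

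Thus $qn\in B_f$ and $\pi(qn)=\rho(q)$. It follows that $\pi(B_f)$ contains $\rho(Q_Z)=A_{\lambda(Z)}$.
\end{proof}

We now link several copies of $B$ together. Let $R$ be a group acting regularly on itself, and let $E$ be a subgroup of $A^R$ that is invariant under the action of $R$ on the coordinates. Define
$$P(E):=\{(g_v)\in B^R: (\pi(g_v))\in E\}\rtimes R\ \leq\ B\wr R.$$
This group contains $(\ker\pi)\wr R$, so it is transitive on $\Gamma\times R$. Note that $E$ acts coordinatewise on $X^R$.

\begin{prop}
\label{linked}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] $r\leq d(P(E))\leq r+2$.
\item[(ii)] If $d(P(E))=r$, then $E$ has a regular orbit on $X^R$.
\item[(iii)] Suppose that $(x_v)\in X^R$ lies in a regular $E$-orbit, and that for some $v_0\in R$ the $A$-orbit of $x_{v_0}$ contains no $x_v$ with $v\neq v_0$. Then $d(P(E))=r$.
\end{itemize}
\end{prop}

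\begin{proof}
Write $P:=P(E)$. Suppose that $f$ is an $r$-colouring of $\Gamma\times R$ with $P_f=1$, and let $f_{(v)}$ be the colouring of $\Gamma$ that it induces on the copy $\Gamma\times\{v\}$. Since $N^R\leq P$, Lemma \ref{colourings}(ii) applies to each $f_{(v)}$. In particular, $f$ uses all $r$ colours, and so $d(P)\geq r$. Moreover, there are points $x_v\in X$ with $A_{x_v}\leq \pi(B_{f_{(v)}})$. Any element of $E$ fixing $(x_v)$ therefore lifts to an element of $P$ fixing $f$, and must be trivial. This proves (ii) and the lower bound in (i).

For the upper bound, choose six distinct $r$-subsets $I_1,\ldots,I_6$ of $[r+2]$, and four points $\omega_1,\ldots,\omega_4$ of $\Omega$ with distinct first coordinates. In every copy of $\Gamma$, colour the fibre over $\omega_i$ bijectively by $I_i$. Colour the remaining fibres bijectively by $I_6$ in one copy of $\Gamma$, and by $I_5$ in all of the others. An element of $P$ fixing this colouring fixes the special copy, and so lies in $B^R$. It then lies in $N^R$ by Lemma \ref{pairs}(iii), and it is trivial because every fibre is coloured injectively.

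For (iii), colour $\Gamma\times\{v\}$ by $f_{x_v}$, and let $g\in P$ fix this colouring. By Lemma \ref{colourings}(i), $g$ fixes the copy $\Gamma\times\{v_0\}$, so $g=(g_v)\in B^R$ with $g_v\in B_{f_{x_v}}$ for all $v$. Now $(\pi(g_v))$ is an element of $E$ fixing $(x_v)$, so it is trivial. Since $\pi$ is injective on each $B_{f_{x_v}}$, we conclude that $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Adding a fixed point to $X$ does not affect which subgroups of $A$ have a regular orbit, so we may assume that $|X|\geq 2$. Construct $B$ with $r:=\reg(L,b)$ and $S:=\Sym(X)$, and extend $\pi$ to $L\wr B$ by making it trivial on $L^\Gamma$. Take $R$ to be the trivial group. For $E\leq A$, the preimage of $E$ in $L\wr B$ is $L\wr P(E)$. By Proposition \ref{linked}, we have $r\leq d(P(E))\leq r+2$, with $d(P(E))=r$ if and only if $E$ has a regular orbit on $X$. Now apply Lemma \ref{two values}.
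\end{proof}

\section{Algorithmic results}
\label{algorithmic}

In this section, $R=R_m$ is written additively, and its elements are identified with the pairs $(x,y)$ of integers satisfying $0\leq x,y<m$. Let $\Sigma$ be a finite alphabet with at least two letters. An \textit{array} is a function $t:R\to\Sigma$.

A \textit{test} consists of a sequence $(\Sigma_1,\ldots,\Sigma_\ell)$ of proper subsets of $\Sigma$, called its \textit{shape}, together with a translation-invariant subspace $E$ of the space of functions $R\to\F_2^\ell$. An array $t$ \textit{fails} the test if there is a non-zero $e\in E$ such that
$$t(v)\in\Sigma_i\quad\mbox{for all $v$ and $i$ with $e(v)_i=1$,}$$
and it \textit{passes} otherwise. The set of arrays that pass is closed under translation. Several tests can be combined into one by concatenating their shapes and taking the direct sum of their subspaces. An array passes the combined test precisely when it passes each of the original ones.

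We need three lemmas. The first turns tests into groups; the point is that $B$ depends only on the shape.

\begin{lemma}
\label{groups}
Given $r\geq 2$, an alphabet and a shape of length $\ell$, one can compute a transitive group $B$ and an epimorphism $\pi:B\to\F_2^\ell$ with the following property. For every $m$, and every test with this shape and with subspace $E$, the group $P(E)\leq B\wr R_m$ is transitive and $r\leq d(P(E))\leq r+2$. Moreover, $d(P(E))=r$ if and only if some array passes the test. If $r\leq 4$, then $B$ is soluble, and if $r=2$, then $B$ is a $2$-group.
\end{lemma}

The second lemma lists the conditions that we impose by tests. A \textit{pattern} is a function $\sigma:\{0,1,2\}^2\to\Sigma$, and it \textit{occurs} in $t$ if there is some $v\in R$ with $t(v+u)=\sigma(u)$ for all $u$. A subset $Y$ of $R$ is a \textit{lower set} if it contains $(x',y')$ whenever it contains $(x,y)$ and $0\leq x'\leq x$ and $0\leq y'\leq y$.

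\begin{lemma}
\label{tests}
Let $m\geq 3$, let $\sigma$ be a pattern, and let $\Sigma'$ be a non-empty proper subset of $\Sigma$.
\begin{itemize}
\item[(i)] There is a test that $t$ passes if and only if $\sigma$ does not occur in $t$.
\item[(ii)] There is a test that $t$ passes if and only if $|t^{-1}(\Sigma')|=1$.
\item[(iii)] If $m$ is a power of $2$ and $Y$ is a lower set, then there is a test with the following property: when $t^{-1}(\Sigma')$ is a lower set, $t$ passes if and only if $t^{-1}(\Sigma')=Y$.
\end{itemize}
The shapes depend only on $\sigma$ or $\Sigma'$. In (i) and (ii), the subspace is spanned by the translates of some functions supported in $\{0,1,2\}^2$, together with one constant function in (ii), all of which are independent of $m$. In (iii), the subspace has dimension $m^2$, and a basis can be computed from $Y$ in time polynomial in $m$.
\end{lemma}

The third lemma describes computations by patterns. Our Turing machines have one tape, which is infinite to the right, and they never move off its left end. The blank symbol is 0. Let $w=w_0\cdots w_{m-1}\in\{0,1\}^m$. We say that a non-deterministic machine \textit{accepts $w$ quickly} if, when started on the first letter of $w$, it has a computation that reaches the accepting state in fewer than $m$ steps. Define lower sets
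$$Y_0:=\{(x,y):x+y<m-1\},\qquad Y_w:=Y_0\cup\{(x,m-1-x):w_x=1\}.$$

\begin{lemma}
\label{machine}
From a non-deterministic Turing machine $M$ one can compute an alphabet $\Sigma$, non-empty proper subsets $O$, $U$ and $V$ of $\Sigma$, and a set $\mathcal{F}$ of patterns with the following properties for all $m\geq 3$. Call an array $t$ \emph{valid} if $t^{-1}(O)=\{(0,0)\}$ and no member of $\mathcal F$ occurs in $t$.
\begin{itemize}
\item[(i)] If $t$ is valid, then $t^{-1}(U)$ and $t^{-1}(V)$ are lower sets.
\item[(ii)] For $w\in\{0,1\}^m$, there is a valid array with $t^{-1}(U)=Y_0$ and $t^{-1}(V)=Y_w$ if and only if $M$ accepts $w$ quickly.
\item[(iii)] There is a valid array with $t^{-1}(U)=t^{-1}(V)=\emptyset$ if and only if $M$ accepts $0^m$ quickly.
\end{itemize}
\end{lemma}

Granting these lemmas for the moment, we deduce the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{np}]
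Let $r:=\reg(L,b)$. Fix an NP-complete language over $\{0,1\}$. Encode each word by inserting a 1 before every letter, so that the end of the word can be recognised when it is followed by blanks. Let $M$ be a non-deterministic machine that accepts the encoded language in polynomial time, and take $\Sigma$, $O$, $U$, $V$ and $\mathcal F$ from Lemma \ref{machine}.

Given an instance, let $m\geq 4$ be the least power of 2 that exceeds both the length of its encoding and the time bound for $M$. Pad the encoding with zeros to a word $w$ of length $m$. Then $m$ is polynomially bounded, and the instance is positive if and only if $M$ accepts $w$ quickly.

Combine the tests of Lemma \ref{tests}(i) for all $\sigma\in\mathcal F$, the test of Lemma \ref{tests}(ii) for $O$, and the tests of Lemma \ref{tests}(iii) for $(U,Y_0)$ and $(V,Y_w)$. Let $E_w$ be the subspace of the combined test. The shape does not depend on $m$ or $w$, so Lemma \ref{groups} provides a single group $B$ that serves for all instances.

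Suppose that an array $t$ passes the combined test. After translating, we may assume that $t$ is valid. By Lemmas \ref{machine}(i) and \ref{tests}(iii), we have $t^{-1}(U)=Y_0$ and $t^{-1}(V)=Y_w$, so $M$ accepts $w$ quickly. Conversely, if $M$ accepts $w$ quickly, then the array given by Lemma \ref{machine}(ii) passes. Thus, by Lemmas \ref{groups} and \ref{two values}, the primitive group $L\wr P(E_w)$ has base size $b$ if the instance is positive and $b+1$ if not.

The degree of $P(E_w)$ is a constant multiple of $m^2$. This group is generated by $R_m$, one coordinate copy of $\ker\pi$, and preimages of a basis of $E_w$. These generators can be written down in polynomial time, so the problem is NP-hard. Note also that $P(E_w)/(\ker\pi)^{R_m}$ is a 2-group whose order depends only on $m$, which justifies the remark following the statement of the theorem.

It remains to see that the problem lies in NP. By Lemma \ref{criterion}, a positive answer is witnessed by an $r$-colouring with trivial stabiliser in $P$. Every composition factor of $P$ has order 2 or is a section of the fixed group $B$. Luks \cite{luks} proved that the stabiliser of a colouring can be computed in polynomial time in any permutation group whose composition factors have bounded order. Hence the witness can be checked in polynomial time.
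\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Regard halting as acceptance, and apply Lemma \ref{machine} to $M$. Add to $\mathcal F$ every pattern that involves a letter of $U\cup V$. Combine the tests of Lemma \ref{tests}(i) for this enlarged set of patterns with the test of Lemma \ref{tests}(ii) for $O$, and let $E_m$ be the resulting subspace. By Lemma \ref{machine}(iii), some array passes if and only if $M$ halts on a blank tape in fewer than $m$ steps. Take $B$ and $\pi$ from Lemma \ref{groups} with $r:=\reg(L,b)$. By Lemma \ref{two values}, the group $L\wr P(E_m)$ is primitive and has the required base size.

The space $E_m$ is spanned by one constant function and the translates of finitely many functions supported in $\{0,1,2\}^2$, none of which depends on $m$. Let $\beta$ be a preimage under $\pi$ of the value of the constant function. Let $F$ consist of a preimage of each of the other functions, supported in $\{0,1,2\}^2$, together with all functions supported at $(0,0)$ that take a value in $\ker\pi$. Then $P(E_m)=P_m(B,F,\beta)$ for every $m\geq 3$. The last assertion follows from the undecidability of the halting problem.
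\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
Take $L$ from the corresponding part of Lemma \ref{examples}. In (i) and (ii) we have $r\leq 3$, so $B$ is soluble by Lemma \ref{groups}, and hence so is every subgroup $P$ of $B\wr R_m$. A point stabiliser in $L\wr P$ is the wreath product of a point stabiliser in $L$ with $P$, so it is soluble as well. In (i) this stabiliser is an irreducible group of block monomial matrices over $\F_p$, and generating matrices can be computed in polynomial time from generators of $P$. It has a regular orbit on vectors precisely when $b(L\wr P)=2$.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{groups}]
Let $A:=\F_2^\ell$, with standard basis $a_1,\ldots,a_\ell$. For $\tau\in\Sigma$, let $A(\tau)$ be the span of those $a_i$ for which $\tau\in\Sigma_i$. Let $X$ be the disjoint union of two copies of the coset space $A/A(\tau)$ for each $\tau\in\Sigma$, together with enough extra fixed points to make $|X|$ a power of 2. Since every $\Sigma_i$ is a proper subset of $\Sigma$, the subgroups $A(\tau)$ have trivial intersection, and so $A$ is faithful on $X$.

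Let $S$ be a Sylow 2-subgroup of $\Sym(X)$ containing $A$. Then $S$ is transitive, and we construct $B$ and $\pi$ as in Section \ref{wreath}. Now $Q$ is a 2-group and $N\leq S_r^{\,\Omega}$, which gives the last sentence of the lemma. The bounds on $d(P(E))$ are those of Proposition \ref{linked}(i).

Let $t$ be an array, and suppose that $x_v$ lies in a copy of $A/A(t(v))$ for each $v\in R$. The stabiliser of $(x_v)$ in $E$ is
$$\{e\in E: e(v)\in A(t(v))\ \mbox{for all}\ v\},$$
and this is trivial precisely when $t$ passes the test.

If $d(P(E))=r$, then some $(x_v)\in X^R$ lies in a regular $E$-orbit by Proposition \ref{linked}(ii). Replacing an extra fixed point by any other point of $X$ cannot enlarge the stabiliser. We may therefore assume that every $x_v$ lies in one of the coset spaces, and we obtain an array that passes. Conversely, suppose that $t$ passes. Choose $x_v$ in the first copy of $A/A(t(v))$ when $v\neq(0,0)$, and in the second copy when $v=(0,0)$. Then $d(P(E))=r$ by Proposition \ref{linked}(iii).
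\end{proof}

\begin{proof}[Proof of Lemma \ref{tests}]
(i) List the elements of $\{0,1,2\}^2$ as $u_1,\ldots,u_9$, and let $\Sigma_i:=\{\sigma(u_i)\}$. Define $e:R\to\F_2^9$ by setting $e(v)_i=1$ exactly when $v=u_i$, and let $E$ be spanned by the translates of $e$. Viewed as subsets of $R\times[9]$, the supports of these translates are pairwise disjoint. Hence the support of a non-zero element of $E$ contains the support of a translate of $e$, and so $t$ fails precisely when $\sigma$ occurs in $t$.

For the other two parts, let $C$ be a translation-invariant space of functions $R\to\F_2$. Say that a subset $Z$ of $R$ \textit{detects} $C$ if no non-zero member of $C$ vanishes identically on $Z$. An array $t$ passes the test with shape $(\Sigma\setminus\Sigma')$ and subspace $C$ if and only if $t^{-1}(\Sigma')$ detects $C$. Similarly, it passes the test with shape $(\Sigma')$ and subspace $C$ if and only if the complement of $t^{-1}(\Sigma')$ detects $C$.

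(ii) A set $Z$ detects the space of constant functions if and only if $|Z|\geq 1$. Its complement detects the space of functions whose support has even size if and only if $|Z|\leq 1$. The latter space is spanned by the translates of the characteristic functions of $\{(0,0),(1,0)\}$ and $\{(0,0),(0,1)\}$. We combine these two tests.

(iii) For $0\leq i,j<m$, let
$$\varphi_{i,j}(x,y):=\binom{x}{i}\binom{y}{j}\bmod 2.$$
Since $m$ is a power of 2, we have $(1+z)^m=1+z^m$ in $\F_2[z]$, so $\binom{x+m}{i}\equiv\binom{x}{i}\pmod 2$ for $i<m$. Thus Pascal's rule $\binom{x+1}{i}=\binom{x}{i}+\binom{x}{i-1}$ remains true modulo 2 when $x+1$ is reduced modulo $m$. It follows that, for every lower set $Y$, the space
$$C(Y):=\langle \varphi_{i,j}:(i,j)\in Y\rangle$$
is translation-invariant.

Observe that $\varphi_{i,j}(i,j)=1$, and that $\varphi_{i,j}(x,y)=0$ unless $x\geq i$ and $y\geq j$. Hence a non-empty sum of distinct functions $\varphi_{i,j}$ takes the value 1 at any index $(i,j)$ that is minimal among those appearing in the sum. This shows that $\dim C(Y)=|Y|$, and that every set containing $Y$ detects $C(Y)$. On the other hand, if $Z$ is a lower set and $(i,j)\in Y\setminus Z$, then $\varphi_{i,j}$ vanishes on $Z$. We have proved that
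\begin{equation}
\label{lower}
\mbox{a lower set $Z$ detects $C(Y)$ if and only if $Y\subseteq Z$.}
\end{equation}

To obtain the opposite inclusion, let $\theta(x,y):=(m-1-x,m-1-y)$, and write $Y^*:=\theta(R\setminus Y)$. If $Y$ is a lower set, then so is $Y^*$. Since $\theta$ normalises the group of translations, the space $C'(Y):=\{c\circ\theta:c\in C(Y^*)\}$ is translation-invariant. For a lower set $Z$, the complement $R\setminus Z$ detects $C'(Y)$ if and only if $Z^*$ detects $C(Y^*)$. By (\ref{lower}), this happens if and only if $Y^*\subseteq Z^*$, that is, $Z\subseteq Y$.

The required test therefore has shape $(\Sigma\setminus\Sigma',\Sigma')$ and subspace $C(Y)\oplus C'(Y)$. This subspace has dimension $|Y|+|Y^*|=m^2$, and we have exhibited a basis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{machine}]
We may assume that $M$ remains idle once it is in the accepting state. A letter is a tuple $(h,k,z_1,z_2,z_3,c)$, where the first five entries are bits. The entry $c$ is a tape symbol, possibly accompanied by a state of $M$ and an instruction applicable to that state and symbol; the presence of a state marks the position of the head. Let $O$, $U$ and $V$ be the sets of letters with $h=k=1$, with $z_1=1$ and with $z_2=1$ respectively.

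We regard the entries of an array as functions on $R$, and impose the following rules at every $(x,y)$, with coordinates read modulo $m$. Each rule involves only $(x,y)$ and its eight neighbours, so the rules amount to forbidding a computable set $\mathcal F$ of patterns.
\begin{itemize}
\item[(a)] $h(x,y)=h(x+1,y)$ and $k(x,y)=k(x,y+1)$.
\end{itemize}
If $t^{-1}(O)=\{(0,0)\}$, then (a) holds precisely when $h$ is the characteristic function of the row $y=0$ and $k$ is that of the column $x=0$. The remaining rules may therefore refer to whether $x$ or $y$ is equal to 0 or $m-1$.
\begin{itemize}
\item[(b)] For $i\in\{1,2\}$, if $z_i(x,y)=1$, then $z_i(x-1,y)=1$ unless $x=0$, and $z_i(x,y-1)=1$ unless $y=0$.
\item[(c)] $z_3(x,y)=z_3(x,y+1)$. Also, $z_3(x,y)=z_2(x,y)$ whenever $z_1(x,y)=0$ and either $y=0$ or $z_1(x,y-1)=1$.
\item[(d)] If $y=0$, then the symbol in $c(x,y)$ is $z_3(x,y)$, and the head is present precisely when $x=0$, in which case the state is the initial state.
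\item[(e)] If $y>0$, then the symbol in $c(x,y)$, the presence of the head and its state are those obtained from row $y-1$ by carrying out the instruction recorded there. If $y=m-1$ and the head is present, then its state is accepting.
\end{itemize}
Rule (e) is local because the new contents of a cell depend only on the previous contents of that cell and the adjacent cells of the tape.

Rule (b) says exactly that $t^{-1}(U)$ and $t^{-1}(V)$ are lower sets, which gives (i). By (c), the function $z_3$ is constant on columns, and so it spells out a word $w'\in\{0,1\}^m$. Rules (d) and (e) say that the rows of $c$ are the configurations at times $0,\ldots,m-1$ of a computation on $w'$ that ends in the accepting state. The head cannot leave the first $m$ cells in this time. Thus a suitable $c$ exists if and only if $M$ accepts $w'$ quickly.

Finally, the second part of (c) says that $w'_x$ is the value of $z_2$ at the lowest position of column $x$ that is not in $t^{-1}(U)$. If $t^{-1}(U)=Y_0$ and $t^{-1}(V)=Y_w$, then this position is $(x,m-1-x)$, and (c) holds precisely when $w'=w$. If both sets are empty, then (c) holds precisely when $w'=0^m$. This proves (ii) and (iii).
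\end{proof}

Note that the proof of Theorem \ref{np} shows that, for each fixed $r\geq 2$, it is NP-hard to decide whether a transitive group has distinguishing number at most $r$. For $r=2$ the groups involved are 2-groups. Thus Seress's classification \cite{ser2} of the primitive groups with no regular orbit on the power set, on which the results of \cite{faw} rest, has no efficiently checkable analogue even for transitive 2-groups, unless $\mathrm{P}=\mathrm{NP}$. On the other hand, every primitive group constructed here preserves a product structure. Our results therefore place no obstacle in the way of completing the classification for almost simple groups, or for affine groups whose point stabiliser is a primitive linear group.

\end{document}
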